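\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem*{asnA}{Assumption H$_0$}
\newtheorem*{asnB}{Assumption H$_1$}
\theoremstyle{definition}
\newtheorem{rems}[theor]{Remarks}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\en}{\mathfrak e}
\newcommand{\one}{\mathds 1}
\newcommand{\Id}{\operatorname{Id}}
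\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\negl}{O(s^{-\infty})}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Double porosity with self-similar channels]{Anomalous homogenization of the stochastic double-porosity model with self-similar channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional double-porosity model when the conducting phase carries a scale-invariant Poisson family of thin channels, each of which has the double-porosity contrast relative to its own length. The usual cell formula is then infinite. For every intensity $\lambda>0$, we show that the effective conductivity at scale $L$ is equivalent to a constant times $(\log L)^\nu$, with $\nu=\pi\lambda/(18+\pi\lambda)$, and that the equation homogenizes once this factor is divided out. The proof justifies a self-consistent renormalization flow without any smallness assumption.
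\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The double-porosity model describes flow through a conducting phase that surrounds small soft inclusions, whose conductivity is the square of their size. Let $F\subset\R^3$ be the union of the inclusions at unit scale, and let $a$ be the conductivity of the other phase, extended by zero on $F$. In a bounded domain $D$, the resolvent form of the model reads
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
u_\e-\nabla\cdot\big(\mu_\e^{-1}a(\tfrac\cdot\e)+\e^2\one_F(\tfrac\cdot\e)\big)\nabla u_\e=f,&\text{in $D$},\\[1mm]
u_\e=0,&\text{on $\partial D$},
\end{array}\right.
\end{equation}
where $\mu_\e$ is a normalizing factor.

The existing theory concerns the case $\mu_\e=1$ with $a$ bounded. Homogenization goes back to Arbogast, Douglas, and Hornung~\cite{ADH} for periodic media (see also~\cite{Allaire}), and to Bourgeat, Mikeli\'c, and Piatnitski~\cite{BMP} for random media. Bonhomme, Duerinckx, and Gloria~\cite{BDG} recently removed the requirement that the inclusions be uniformly bounded and separated, covering for instance cylinders of arbitrary random lengths. In their setting the large objects are soft, and the limit is still given by the classical cell formula.

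In fractured media, however, the conducting features also occur on all scales, with lengths that are commonly fitted by power laws~\cite{Bonnet}. Large conducting objects behave very differently from large soft ones. Their homogenization has been obtained under moment conditions on cluster diameters~\cite{DG,GVGL}, with a second moment ensuring that the cell formula is finite~\cite{GVGL}. For a self-similar family of channels this moment just diverges. Each range of scales then adds to the effective conductivity, by an amount that depends on what all smaller scales have produced. This raises two questions: how fast does the conductivity grow with the size of the sample, and does an effective equation survive? We answer both for a Poisson model.
\begin{enumerate}[---]
\item \emph{Exact growth of the effective conductivity:}\\
At scale $L$, it is equivalent to $\bar a(\log L)^\nu$. The exponent is explicit and runs through the whole interval $(0,1)$ as the density of channels varies, see Theorem~\ref{th:cond}.
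\smallskip\item \emph{Homogenization after renormalization:}\\
With $\mu_\e=|\log\e|^\nu$, the solution of~\eqref{eq:main} has a strong two-scale limit of double-porosity type, see Theorem~\ref{th:hom}. In the absence of inclusions, this gives a superdiffusive central limit theorem, see Corollary~\ref{cor:clt}.
\end{enumerate}

\subsection{Main results}
A \emph{channel} is a triple $S=(x_S,\theta,\ell)\in\R^3\times\mathbb S^2\times[1,\infty)$. Its axis is the segment with center $x_S$, direction $\theta$, and length $\ell=\ell_S$, and we denote by $T_S$ the set of points at distance less than $1$ from the axis.

\begin{asnA}[Channels]
The channels form a Poisson process $\Pc$ with intensity
\[\Theta(dS)\,=\,\lambda\,dx_S\,d\theta\,\ell^{-4}d\ell,\]
where $\lambda>0$ is arbitrary and $d\theta$ is the uniform probability measure on $\mathbb S^2$.
\end{asnA}

\begin{asnB}[Soft inclusions]
The random set $F=\cup_mI_m$, which may be empty, is independent of $\Pc$ and has the following properties:
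\begin{enumerate}[$\bullet$]
\item It is stationary, has a finite range of dependence, and its law is invariant under permutations and sign changes of the coordinates.
\item The $I_m$'s form a locally finite family of Lipschitz domains, with pairwise disjoint Lipschitz neighborhoods $B_m\Supset I_m$ of diameter at most $\frac12$. For some deterministic $C_0$, the harmonic extension $Pu$ to $I_m$ of any $u\in H^1(B_m\setminus\overline{I_m})$ satisfies $\|\nabla Pu\|_{L^2(I_m)}\le C_0\|\nabla u\|_{L^2(B_m\setminus I_m)}$.
\end{enumerate}
\end{asnB}

Small balls centered at the points of a Mat\'ern hard-core process satisfy H$_1$. We set $M:=\R^3\setminus\overline F$, and we define the conductivity and its truncation at length $r$ by
\begin{equation}\label{eq:def-a}
a\,:=\,\one_M\Big(1+\sum_{S\in\Pc}\ell_S^2\one_{T_S}\Big),\qquad
a_r\,:=\,\one_M\Big(1+\sum_{S\in\Pc:\,\ell_S\le r}\ell_S^2\one_{T_S}\Big).
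\end{equation}
These sums are almost surely locally finite. The channels may overlap, and they may percolate. Throughout the paper, we let
\begin{equation}\label{eq:nu}
\gamma\,:=\,\frac{\pi\lambda}{18},\qquad\nu\,:=\,\frac{\gamma}{1+\gamma}\,=\,\frac{\pi\lambda}{18+\pi\lambda}.
\end{equation}

\begin{theor}[Renormalized homogenization]\label{th:hom}
Assume {\rm H$_0$} and {\rm H$_1$}. There is a constant $\bar a\in(0,\infty)$, depending only on $\lambda$ and on the law of $F$, with the following property. Let $D\subset\R^3$ be a bounded Lipschitz domain, let $f\in L^2(D)$, and let $u_\e\in H^1_0(D)$ solve~\eqref{eq:main} with $\mu_\e=|\log\e|^\nu$. Then
\begin{equation}\label{eq:conv}
\lim_{\e\downarrow0}\E\Big[\big\|u_\e-\bar u-v(\tfrac\cdot\e)(f-\bar u)\big\|_{L^2(D)}^2\Big]\,=\,0,
\end{equation}
where:
\begin{enumerate}[---]
\item $v$ vanishes outside $F$ and solves $v-\triangle v=1$ in $H^1_0(I_m)$ for every $m$;
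\item $\bar u\in H^1_0(D)$ solves $(1-\E[v])\bar u-\bar a\triangle\bar u=(1-\E[v])f$ in $D$.
\end{enumerate}
\end{theor}

The constant $\bar a$ is a limit of renormalized cell problems. We write $H^1_\loc(M)$ for the functions that are $H^1$ on every bounded open subset of $M$. The cell formula for the truncated medium is
\[\bar a_r\,:=\,\inf\Big\{\E\big[a_r|e_1+\nabla\phi|^2\big]\,:\,\phi\in H^1_\loc(M)\text{ stationary and bounded}\Big\}.\]
For its finite-volume version, we use the sequence of scales
\begin{equation}\label{eq:scales}
b:=\tfrac\nu4,\qquad s_0:=1,\qquad\delta_k:=s_k^b,\qquad s_{k+1}:=s_k+\delta_k,\qquad t_k:=e^{s_k}.
\end{equation}
Given a cube $Q$, let $\Hc(Q)$ be the space of functions in $H^1(M)$ that vanish outside $Q$, and set
\begin{equation}\label{eq:def-sigma}
\sigma_k\,:=\,\E\Big[\min_{\phi\in\Hc(Q)}\fint_Qa_{t_{k+2}}|e_1+\nabla\phi|^2\Big],\qquad Q=(0,t_k)^3.
\end{equation}
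The truncation only discards channels that meet $Q$ with vanishing probability as $k\uparrow\infty$.

\begin{theor}[Effective conductivity]\label{th:cond}
Assume {\rm H$_0$} and {\rm H$_1$}. The limit
\[\bar a\,:=\,\lim_{k\uparrow\infty}\frac{\sigma_k}{(\log t_k)^\nu}\]
exists in $(0,\infty)$, and there is a constant $C$ such that $\frac1C(\log r)^\nu\le\bar a_r\le C(\log r)^\nu$ for all $r\ge2$.
\end{theor}

\begin{cor}[Superdiffusion]\label{cor:clt}
Let $F=\varnothing$, and let $X$ be the diffusion with generator $\nabla\cdot a\nabla$ started at the origin. Under the annealed law, as $t\uparrow\infty$, the vector $X_t/\sqrt{t(\log t)^\nu}$ converges in distribution to a centered Gaussian with covariance $2^{1-\nu}\bar a\Id$.
\end{cor}

\subsection{Origin of the exponent}
Write $\sigma(s)$ for the effective conductivity at scale $e^s$. A current that leaves a long channel crosses a sequence of cylindrical shells, and the shell of radius $e^{y}$ has conductivity $\sigma(y)$. A channel of length $\ell=e^s$ should thus have capacity $2\pi/\Rc(s)$ per unit length, where $\Rc(s)=\int^sdy/\sigma(y)$. In a unit field $e_1$, making this channel equipotential costs $\theta_1^2\frac{\ell^3}{12}\frac{2\pi}{\Rc(s)}$. Integrating against $\Theta$ leads to the flow
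\begin{equation}\label{eq:flow}
\sigma'=\gamma/\Rc,\qquad\Rc'=1/\sigma,
\end{equation}
whose solutions grow like $s^\nu$. This formal computation combines Bruggeman's differential scheme~\cite{Bruggeman} with slender-body theory as in~\cite{Batchelor}. The feedback through $\Rc$ is essential: the arithmetic mean of $a_L$ grows like $\log L$, while computing capacities in the bare matrix would give $\log\log L$.

The proof has three parts. In Section~\ref{sec:lower}, we show by duality that a Fourier version of the differential scheme is an exact lower bound for Poisson media. In Section~\ref{sec:upper}, we prove the inequality $\sigma'\le\gamma/\Rc$ up to summable errors, by composing logarithmic potentials with harmonic coordinates at each scale. This produces an almost monotone quantity, from which the existence of $\bar a$ follows. In Section~\ref{sec:hom}, we use that $\sigma_k$ varies slowly to show that small-scale correctors are nearly harmonic at the macroscopic scale, so that they can serve as oscillating test functions in the sense of~\cite{MT}. Harmonic coordinates are classical~\cite{Kozlov}, Dirichlet cell problems were used in~\cite{DMM}, and comparing minimizers at two scales through their energy difference is a basic tool of~\cite{AS}.

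\subsection{Discussion of the assumptions}
\begin{rems}$ $
\begin{enumerate}[(a)]
\item The two exponents in the model come from scaling. Apart from the cutoff $\ell\ge1$, the measure $\Theta$ is invariant under dilations, and the conductivity of a line relative to the bulk has the dimension of an area. A channel of macroscopic length $\ell\simeq\e^{-1}$ has contrast $\e^{-2}$, as in the double-porosity scaling. The exponent $\nu$ does not depend on $F$, and the proof shows that it is also unchanged if $\ell_S^2$ is multiplied by a positive constant in~\eqref{eq:def-a}.
\smallskip\item Logarithmic superdiffusion is known for critically correlated incompressible drifts~\cite{CHT,CMOW,ABK1}, where the diffusivity grows like $(\log L)^{1/2}$, and for critical long-range conductances~\cite{BD,CGW}, where it grows like $\log L$. In those models the exponent does not depend on the strength of the disorder. Anomalous power laws in self-similar fields are studied in~\cite{ABK2,ABK3}. Highly conducting fibers are also known to produce nonlocal limits, in $\e$-dependent periodic geometries~\cite{BB,BT} and in networks of long-range springs~\cite{DHH}.
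\smallskip\item Our assumptions on the soft inclusions are more restrictive than those of~\cite{BDG}, as the difficulty lies here in the conducting phase. The convergence~\eqref{eq:conv} holds in mean square, and we obtain neither a rate nor an almost sure statement. The mechanism is specific to conducting objects of codimension two and does not apply to planar fractures.
\end{enumerate}
\end{rems}

\section{Preliminaries}
We write $\lesssim$ for an inequality up to a constant depending on $\lambda$ and on the law of $F$, and in Section~\ref{sec:hom} also on $D$, $f$, and fixed test functions. The symbol $\negl$ stands for a quantity that is $O(s^{-N})$ for every $N$. We shall constantly use that
\begin{equation}\label{eq:gap}
t_j/t_{j+1}=\negl\qquad\text{whenever $s_j\ge\tfrac12\sqrt s$}.
\end{equation}
For a stationary field $Y$, we set $\|Y\|_r^2:=\E[a_r|Y|^2]$.

\subsection{Poisson estimates}
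We use the Mecke formula and the isometry for compensated Poisson sums, see~\cite{LP}: for $G\ge0$, and for $S\mapsto h_S$ square-integrable with values in a Hilbert space,
\begin{gather}
\E\Big[\sum_{S\in\Pc}G(S,\Pc\setminus\{S\})\Big]=\int\E[G(S,\Pc)]\,\Theta(dS),\label{eq:mecke}\\
\E\Big[\Big\|\sum_{S\in\Pc}h_S-\int h_S\,\Theta(dS)\Big\|^2\Big]=\int\|h_S\|^2\,\Theta(dS).\label{eq:iso}
\end{gather}
For a channel $S$, let $\tau:=(x-x_S)\cdot\theta$ be the axial coordinate, and let $N_S$ be the closed $2$-neighborhood of the axis. Let $\zeta_S:=1\wedge(2-\dist(\cdot,\text{axis}))_+$, which is $1$-Lipschitz, equals $1$ on $T_S$, and is supported in $N_S$. As $|N_S|\lesssim\ell_S$, we have for $2\le r\le r'$,
\begin{equation}\label{eq:means}
\E[a_r]\lesssim\log r,\qquad\E[a_{r'}-a_r]\lesssim\log\tfrac{r'}r,\qquad\E\Big[\sum_{S\in\Pc:\,\ell_S>r}\one_{N_S}\Big]\lesssim r^{-2}.
\end{equation}
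The first two bounds also hold without the factor $\one_M$ in~\eqref{eq:def-a}. Next, fix a channel $S_0$. Given the direction and length of $S$, the centers for which $N_S$ meets $N_{S_0}$ fill a volume $\lesssim\ell_S\ell_{S_0}$. Hence,
\begin{equation}\label{eq:meet}
\Pm\big[\exists S\in\Pc:\ \ell_S>r,\ N_S\cap N_{S_0}\ne\varnothing\big]\,\lesssim\,\ell_{S_0}r^{-2}.
\end{equation}

\subsection{Harmonic coordinates}
For every $k$, we partition $\R^3$ into cubes of side $t_k$, called \emph{$k$-cubes}, using a uniformly shifted grid. The shifts are independent of each other and of $(F,\Pc)$. Stationarity now refers to simultaneous translations of $F$, $\Pc$, and the grids. This does not change $\bar a_r$, since the shifts can be averaged out by convexity. We denote by $\Fc_r$ the $\sigma$-algebra generated by $F$, the grids, and the channels of length at most $r$.

The extension operator $P$ provides a Poincar\'e inequality in $\Hc(Q)$, so the problem in~\eqref{eq:def-sigma} has a unique minimizer. For $1\le i\le3$, let $\Phi^k_i\in H^1_\loc(M)$ be the function that minimizes $\int_Qa_{t_{k+2}}|\nabla\cdot|^2$ over $x_i+\Hc(Q)$ in each $k$-cube $Q$, and set
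\[\en^k_{ij}\,:=\,a_{t_{k+2}}\nabla\Phi^k_i\cdot\nabla\Phi^k_j.\]
The field $\Phi^k-x$ is stationary and $\Fc_{t_{k+2}}$-measurable. By the maximum principle, by the cubic symmetry of the law, and by comparison with $x_i$, we have
\begin{equation}\label{eq:Phi}
|\Phi_i^k-x_i|\le t_k,\qquad\E[\en^k]=\sigma_k\Id,\qquad\bar a_{t_{k+2}}\le\sigma_k\lesssim s_k.
\end{equation}
If $Y$ is a random field whose expectation is invariant along a line $\Gamma$, we write $\langle Y\rangle_\Gamma$ for the integral of $\E[Y]$ over a plane orthogonal to $\Gamma$. The next identity replaces two-scale expansions, and it has no error term.

\begin{lem}\label{lem:comp}
Let $\Phi\in H^1_\loc(M)^3$ be such that $\Phi-x$ is stationary and bounded, and assume that the matrix $\en_{ij}:=a_r\nabla\Phi_i\cdot\nabla\Phi_j$ is integrable. For any deterministic $w\in C^1_c(\R^3)$,
\[\E\Big[\int_{\R^3}a_r|\nabla(w\circ\Phi)|^2\Big]\,=\,\int_{\R^3}\nabla w\cdot\E[\en]\nabla w.\]
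If $w\in C^1(\R^3)$ is invariant along a line $\Gamma$ and vanishes far from it, the same holds with $\langle\cdot\rangle_\Gamma$ on both sides.
\end{lem}

\begin{proof}
Let $\phi:=\Phi-x$. By the chain rule and stationarity, the expectation of the integrand at $x$ equals $\E[\nabla w(x+\phi(0))\cdot\en(0)\nabla w(x+\phi(0))]$. The random translation disappears upon integration in $x$.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{prop}\label{prop:lower}
For all $r\ge2$ we have $\bar a_r\gtrsim(\log r)^\nu$. In particular, $\sigma_k\gtrsim s_{k+2}^\nu$.
\end{prop}

\begin{proof}
Let $T_S^-$ be the right circular cylinder of radius $\frac12$ and length $\ell_S$ around the axis of $S$, and set $a_r^-:=1+\sum_{\ell_S\le r}\ell_S^2\one_{T_S^-}$. If $I_m$ meets $T_S^-$, then $B_m\subset T_S$. Assumption H$_1$ thus gives
\begin{equation}\label{eq:thin}
\int a_r^-|\nabla Pu|^2\,\lesssim\,\int a_r|\nabla u|^2.
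\end{equation}
For an integer $n\ge0$ and $q\in\dot H^{-1}(\R^3)$, we consider the dual energy
\[\mathcal D_n(q)\,:=\,\sup\Big\{2\int qu-\int a^-_{e^n}|\nabla u|^2\,:\,u\in H^1(\R^3)\text{ compactly supported}\Big\}.\]
We shall bound its expectation by an explicit Fourier multiplier. The proof has four steps.

\step1 Definition of the multiplier.\\
Let $\omega_S:=\frac4\pi\tau\one_{T_S^-}$ be a dipolar charge on the channel $S$. With the convention $\hat q(\xi)=\int e^{-i\xi\cdot x}q$, the modulus $|\hat\omega_S|$ does not depend on $x_S$. For a small constant $\eta>0$ to be chosen, set
\begin{gather*}
m_j(\xi):=\lambda\int_{\mathbb S^2}\int_{e^j}^{e^{j+1}}\frac{12}{\ell^3}|\hat\omega_S(\xi)|^2\,\frac{d\ell}{\ell^4}\,d\theta,\qquad
\kappa_j:=2\pi\eta(1-\nu)(j+1)^{\nu-1},\\
\Lambda_n(\xi):=|\xi|^2+\sum_{0\le j<n}\kappa_jm_j(\xi),\qquad[q]_n^2:=\int_{\R^3}\frac{|\hat q(\xi)|^2}{\Lambda_n(\xi)}\frac{d\xi}{(2\pi)^3}.
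\end{gather*}
As $0\le m_j\lesssim|\xi|^2$, each $[\cdot]_n$ is an equivalent Hilbert norm on $\dot H^{-1}$. We claim that, for $\eta$ small enough,
\begin{equation}\label{eq:Lambda}
\Lambda_n(\xi)\,\ge\,\eta|\xi|^2(1+y)^\nu,\qquad y:=n\wedge\log_+\tfrac1{|\xi|}.
\end{equation}
A Taylor expansion gives $|\hat\omega_S(\xi)|^2\ge(\frac{\ell^3}{12})^2(\xi\cdot\theta)^2(1-C\ell^2|\xi|^2)$, so that $m_j(\xi)\ge\frac\lambda{36}|\xi|^2(1-Ce^{2j}|\xi|^2)$. Since $\gamma(1-\nu)=\nu$, we have $\frac\lambda{36}\kappa_j=\eta\nu(j+1)^{\nu-1}$. Keeping only the indices $j<N:=\lfloor y\rfloor$, we find
\[\frac{\Lambda_n(\xi)}{|\xi|^2}\,\ge\,1+\eta\sum_{j<N}\nu(j+1)^{\nu-1}\big(1-Ce^{2(j-N)}\big)\,\ge\,1+\eta(1+y)^\nu-C\eta,\]
and~\eqref{eq:Lambda} follows.

\step2 Energy of one charge: proof that for $e^n<\ell\le e^{n+1}$,
\begin{equation}\label{eq:dipole}
[\omega_S]_n^2\,\le\,\frac{\ell^3}{12}\Big(\frac1{\kappa_n}-\frac{\gamma}{2\pi\eta}+C\Big),
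\end{equation}
where $C$ does not depend on $\eta$ and $n$.

Decompose $\xi=(\xi_\parallel,\xi_\perp)$ along $\theta$. Then $|\hat\omega_S(\xi)|=A(\xi_\parallel)A'(\xi_\perp)$, where $\frac1{2\pi}\int A^2=\frac{\ell^3}{12}$, $A\le\ell^2$, $A'\le1$, and $\int(A')^2\lesssim1$. Using only $\Lambda_n\ge|\xi|^2$, we see that the regions $|\xi_\perp|\ge1$ and $|\xi_\perp|\le\frac1\ell$ both contribute $O(\ell^3)$. In the remaining region we use~\eqref{eq:Lambda}. Its right-hand side is increasing in $|\xi|$, so we may replace $|\xi|$ by $|\xi_\perp|$. This region therefore contributes at most
\[\frac{\ell^3}{12}\,\frac1{2\pi\eta}\int_0^{n+1}\frac{dy}{(1+n\wedge y)^\nu}\,\le\,\frac{\ell^3}{12}\,\frac1{2\pi\eta}\Big(\frac{(n+1)^{1-\nu}-1}{1-\nu}+1\Big)\,=\,\frac{\ell^3}{12}\Big(\frac1{\kappa_n}-\frac\gamma{2\pi\eta}\Big).\]

\step3 Proof that, for $\eta$ small enough and for every deterministic $q\in\dot H^{-1}$,
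\begin{equation}\label{eq:dual}
\E[\mathcal D_n(q)]\,\le\,[q]_n^2.
\end{equation}
This holds for $n=0$, as $a_1^-=1$. Assume that it holds for some $n$. In this step, sums and integrals over channels are restricted to $e^n<\ell\le e^{n+1}$. Define $U\in\dot H^1$ by $\hat U=\hat q/\Lambda_{n+1}$, and set
\[z_S:=\frac{12\kappa_n}{\ell^3}\int\omega_SU,\qquad H:=\sum_{S\in\Pc}z_S\omega_S.\]
Integrating over the centers $x_S$, we find
\begin{equation}\label{eq:H}
\widehat{\E[H]}=\kappa_nm_n\hat U,\qquad\int z_S^2\frac{\ell^3}{12\kappa_n}\,\Theta(dS)=\int\kappa_nm_n|\hat U|^2\frac{d\xi}{(2\pi)^3}.
\end{equation}
In particular, $H\in\dot H^{-1}$ almost surely by~\eqref{eq:iso} and~\eqref{eq:dipole}. The function $\tau$ has a primitive of size $O(\ell^2)$ that vanishes at both ends of the channel. An integration by parts along the axis and Young's inequality then give
\[2z_S\int\omega_Su\,\le\,\ell^2\int_{T_S^-}|\nabla u|^2+C\ell^3z_S^2.\]
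Summing over the channels, we deduce $\mathcal D_{n+1}(q)\le\mathcal D_n(q-H)+C\sum_S\ell^3z_S^2$. As $H$ is independent of $a^-_{e^n}$, we may apply~\eqref{eq:dual} conditionally on $H$, and then~\eqref{eq:iso} for the norm $[\cdot]_n$. This yields
\[\E[\mathcal D_{n+1}(q)]\,\le\,\big[q-\E[H]\big]_n^2+\int z_S^2\big([\omega_S]_n^2+C\ell^3\big)\,\Theta(dS).\]
By~\eqref{eq:dipole}, we can fix $\eta$ independently of $n$ so that the last bracket is at most $\frac{\ell^3}{12\kappa_n}$. By~\eqref{eq:H}, the Fourier transform of $q-\E[H]$ is $\Lambda_n\hat U$, and we obtain
\[\E[\mathcal D_{n+1}(q)]\,\le\,\int(\Lambda_n+\kappa_nm_n)|\hat U|^2\frac{d\xi}{(2\pi)^3}\,=\,[q]_{n+1}^2.\]

\step4 Conclusion.\\
Let $n:=\lfloor\log r\rfloor$, and let $\phi_1$ be a competitor for $\bar a_r$ with finite energy $E$. By symmetry, there are competitors $\phi_2,\phi_3$ with the same energy in the directions $e_2,e_3$. Let $\Phi:=x+\phi$, fix a nonzero $w\in C^\infty_c(\R^3)$, and set $w_R:=w(\cdot/R)$ and $u:=P(w_R\circ\Phi)$. By~\eqref{eq:thin} and Lemma~\ref{lem:comp}, we have $\E\int a_r^-|\nabla u|^2\lesssim ER$. Moreover, $u-w_R\to0$ uniformly as $R\uparrow\infty$. For $R$ large, \eqref{eq:dual} thus gives
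\[R^6\,\lesssim\,\Big(\E\int w_Ru\Big)^2\,\le\,\E[\mathcal D_n(w_R)]\ \E\int a_r^-|\nabla u|^2\,\lesssim\,[w_R]_n^2\,ER.\]
By~\eqref{eq:Lambda} and dominated convergence, $\limsup_RR^{-5}[w_R]_n^2\lesssim(1+n)^{-\nu}$. Hence $E\gtrsim(1+n)^\nu$.
\end{proof}

\section{Upper bound and renormalization flow}\label{sec:upper}
We first estimate the capacity of a line in the truncated medium. We then add a range of longer channels, and finally analyze the resulting recursion. In the first two subsections, $k$ is large and
\[s:=s_k,\qquad r:=t_{k+2},\qquad J:=\{j\le k:s_{j+1}>\sqrt s\},\qquad R_k:=\sum_{j\in J}\frac{\delta_j-3}{\sigma_j}.\]
Note that~\eqref{eq:gap} applies to all $j\ge\min J$, and that $R_k\gtrsim1$ by~\eqref{eq:Phi}.

\subsection{Capacity of a line}
\begin{lem}\label{lem:cap}
For every line $\Gamma$ there is an $\Fc_r$-measurable field $W_\Gamma\in H^1_\loc(M)$ with values in $[0,1]$, equal to $1$ within distance $2$ of $\Gamma$ and to $0$ beyond distance $2r$, such that
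\begin{equation}\label{eq:cap}
\langle a_r|\nabla W_\Gamma|^2\rangle_\Gamma\le\frac{2\pi}{R_k}+\negl,\qquad\langle a_rW_\Gamma^2\rangle_\Gamma=r^2\,\negl.
\end{equation}
This field is covariant under simultaneous translations of $\Gamma$ and of the medium.
\end{lem}

\begin{proof}
For $j\in J$, choose $w_j\in C^1(\R_+;[0,1])$, equal to $1$ on $[0,10t_j]$ and to $0$ on $[t_{j+1},\infty)$, such that
\[\int_{\R^2}|w_j'(|y|)|^2dy\,\le\,\frac{2\pi}{\delta_j-3}.\]
This is obtained by smoothing the logarithmic profile, since $\log10<3$. Set $W_j^\circ:=w_j(\dist(\Phi^j,\Gamma))$. By~\eqref{eq:Phi}, it equals $1$ within distance $8t_j$ of $\Gamma$ and $0$ beyond distance $2t_{j+1}$. The gradients $\nabla W_j^\circ$ thus have disjoint supports, and Lemma~\ref{lem:comp} gives
\begin{equation}\label{eq:shell}
\langle a_{t_{j+2}}|\nabla W_j^\circ|^2\rangle_\Gamma\,\le\,\frac{2\pi\sigma_j}{\delta_j-3}.
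\end{equation}
We now take care of the longer channels that cross the $j$th shell. Let $\mathcal B_j$ be the set of channels with $t_{j+2}<\ell\le r$ whose axis comes within distance $3t_{j+1}$ of $\Gamma$, and let $\zeta_j:=\max_{S\in\mathcal B_j}\zeta_S$, with $\max\varnothing=0$. Define
\[W_j:=1-(1-W_j^\circ)(1-\zeta_j),\qquad W_\Gamma:=\sum_{j\in J}\alpha_jW_j,\qquad\alpha_j:=\frac{\delta_j-3}{\sigma_jR_k}.\]
As $\sum_j\alpha_j=1$, it only remains to check~\eqref{eq:cap}. We have
\[\nabla W_\Gamma\,=\,\sum_{j\in J}\alpha_j(1-\zeta_j)\nabla W_j^\circ+\sum_{j\in J}\alpha_j(1-W_j^\circ)\nabla\zeta_j.\]
Wherever $(1-\zeta_j)\nabla W_j^\circ\ne0$, we have $a_r=a_{t_{j+2}}$. By~\eqref{eq:shell} and the disjointness of supports, the energy of the first sum is at most $\sum_j\alpha_j^2\frac{2\pi\sigma_j}{\delta_j-3}=\frac{2\pi}{R_k}$.

For a given direction and length, the centers of the channels in $\mathcal B_j$ lie in a cylinder parallel to $\Gamma$ with cross-section $\lesssim t_{j+1}\ell$. As $\nabla\zeta_j$ vanishes outside the sets $N_S\setminus T_S$ with $S\in\mathcal B_j$, we deduce from~\eqref{eq:mecke} and~\eqref{eq:means} that
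\[\langle a_r|\nabla\zeta_j|^2\rangle_\Gamma\,\lesssim\,s\,t_{j+1}\int_{t_{j+2}}^\infty\frac{d\ell}{\ell^2}\,=\,\negl.\]
The first bound in~\eqref{eq:cap} follows by the triangle inequality. In the same way,
\[\langle a_rW_j^2\rangle_\Gamma\,\lesssim\,s\,t_{j+1}^2+t_{j+1}\int_{t_{j+2}}^r(s+\ell^2)\frac{d\ell}{\ell^2}\,\lesssim\,s\,t_{k+1}r,\]
and the second bound follows by convexity.
\end{proof}

\subsection{Adding a range of scales}
\begin{prop}\label{prop:step}
For $k$ large and for all $n>k$ with $s_n\le\frac32s_k$,
\[\sigma_n\,\le\,\sigma_k+\frac\gamma{R_k}(s_{n-1}-s_{k+3})_++Cs_k^b.\]
\end{prop}

\begin{proof}
Set $r':=t_{n+2}$. Let $\mathcal L$ be the set of channels of $\Pc$ with $r<\ell\le r'$, and let $\mathcal N\subset\mathcal L$ consist of those with $t_{k+3}<\ell\le t_{n-1}$. The condition on $s_n$ ensures that $t_n/r^2=\negl$ and $\delta_{n+1}\lesssim s^b$. We build a competitor for $\sigma_n$ in three steps.

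\step1 Superposition of single-channel potentials.\\
For a channel $S$ with $t_{k+3}<\ell\le t_{n-1}$, let $\Gamma_S$ be the line containing its axis. Let $p$ be the odd continuous function that equals $\tau$ for $|\tau|\le\frac\ell2+2$, vanishes for $|\tau|\ge\frac\ell2+2+r$, and is affine in between. Set
\[\varphi_S\,:=\,-\theta_1\,p(\tau)\,W_{\Gamma_S},\]
and set $\varphi_S:=0$ for all other channels. We have $\int p^2=\frac{\ell^3}{12}(1+O(\frac r\ell))$ and $\int(p')^2\lesssim\ell^2/r$, with $\frac r\ell=\negl$. Lemma~\ref{lem:cap} thus gives
\begin{equation}\label{eq:phiS}
\E\int a_r|\nabla\varphi_S|^2\le\frac{\ell^3}{12}\Big(\frac{2\pi\theta_1^2}{R_k}+\negl\Big),\qquad\E\int a_r\varphi_S^2=\ell^3r^2\,\negl.
\end{equation}
Consider the locally finite sum $\varphi:=\sum_{S\in\mathcal N}\varphi_S$, which is stationary, and let $u_0:=\Phi_1^k+\varphi$. Since $p$ is odd and $W_{\Gamma_S}$ does not change when $x_S$ slides along $\Gamma_S$, we have $\int\varphi_S\,\Theta(dS)=0$ identically. Therefore $\varphi$ and $\nabla\varphi$ are centered conditionally on $\Fc_r$, whereas $a_r$ and $\Phi^k$ are $\Fc_r$-measurable. Using~\eqref{eq:iso}, stationarity, \eqref{eq:phiS}, and the identity $\frac{2\pi\lambda}{12}\int\theta_1^2\,d\theta=\gamma$, we obtain
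\begin{equation}\label{eq:u0}
\|\nabla u_0\|_r^2\le\sigma_k+\frac\gamma{R_k}(s_{n-1}-s_{k+3})_++\negl,\qquad\|\varphi\|_r^2=r^2\,\negl.
\end{equation}

\step2 Correction on the new channels.\\
Call a channel $S$ \emph{good} if $S\in\mathcal N$ and if $N_S$ does not meet $N_{S'}$ for any other $S'\in\mathcal L$. Let $u_1$ be equal to the constant $x_S\cdot e_1$ on $N_S$ for each good channel $S$, and to $x_1$ elsewhere. Define
\[u\,:=\,(1-\zeta)u_0+\zeta u_1,\qquad\zeta:=\max_{S\in\mathcal L}\zeta_S.\]
As $\zeta$ vanishes where $u_1$ jumps, we have $u\in H^1_\loc(M)$, and $u-x_1$ is stationary.

On $T_S$ with $S\in\mathcal L$ we have $u=u_1$, hence $|\nabla u|\le1$, and $\nabla u=0$ if $S$ is good. The channels in $\mathcal L\setminus\mathcal N$ have $\log\ell$ in a set of measure $\lesssim s^b$. Using~\eqref{eq:meet} for the channels of $\mathcal N$ that are not good, we get
\begin{equation}\label{eq:inside}
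\E\big[(a_{r'}-a_r)|\nabla u|^2\big]\,\lesssim\,s^b+\int_1^{t_n}\ell^3\,\frac{\ell}{r^2}\,\frac{d\ell}{\ell^4}\,\lesssim\,s^b.
\end{equation}
For the rest of the energy, we write
\begin{equation}\label{eq:outside}
\|\nabla u\|_r\,\le\,\|\nabla u_0\|_r+\big\|(1+|u_1-u_0|)\one_{\zeta>0}\big\|_r.
\end{equation}
If $S$ is good, then $\varphi_S=-\theta_1\tau$ on $N_S$, so that $|x_1+\varphi_S-x_S\cdot e_1|\le2$ there. For every $S\in\mathcal L$, we thus have on $N_S$,
\[1+|u_1-u_0|\,\lesssim\,t_k+|\varphi-\varphi_S|+\ell\,\one_{S\in\mathcal N\text{ is not good}}.\]
Recall that $a_r$ is independent of $\mathcal L$. By~\eqref{eq:mecke}, \eqref{eq:means}, \eqref{eq:meet}, and~\eqref{eq:u0}, the square of the last term in~\eqref{eq:outside} is
\[\lesssim\,r^{-2}\big(s\,t_k^2+\|\varphi\|_r^2\big)+s\,t_nr^{-2}\,=\,\negl.\]
As $\|\nabla u_0\|_r^2\lesssim s$, the combination of~\eqref{eq:u0}, \eqref{eq:inside}, and~\eqref{eq:outside} yields
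\begin{equation}\label{eq:u}
\|\nabla u\|_{r'}^2\,\le\,\sigma_k+\frac\gamma{R_k}(s_{n-1}-s_{k+3})_++Cs^b.
\end{equation}

\step3 Boundary condition.\\
Let $\psi:=u-x_1$. We have $|u_1-x_1|\le t_{n-1}$ and $a_{r'}(1-\zeta)^2\le a_r$. Moreover, either $\varphi=0$ or $r\le t_{n-1}$. Hence $\|\psi\|_{r'}^2\lesssim s\,t_{n-1}^2$. Let $Q:=(0,t_n)^3$ and $d_Q:=\dist(\cdot,\R^3\setminus Q)$. The function $\tilde\psi:=(-d_Q)\vee(\psi\wedge d_Q)$ belongs to $\Hc(Q)$ and satisfies $|e_1+\nabla\tilde\psi|^2\le|\nabla u|^2+4\one_{|\psi|\ge d_Q}$. By stationarity,
\[\fint_Q\E\big[a_{r'}\one_{|\psi|\ge d_Q}\big]\,\le\,\frac6{t_n}\E\big[a_{r'}|\psi|\big]\,\lesssim\,s\,\frac{t_{n-1}}{t_n}\,=\,\negl.\]
Using $\tilde\psi$ as a competitor for $\sigma_n$, the conclusion follows from~\eqref{eq:u}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cond}}
We now let $s\ge1$ be a continuous variable, and we set
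\[\sigma(s):=\sigma_k\quad\text{for $s_k\le s<s_{k+1}$},\qquad\Rc(s):=\int_1^s\frac{dy}{\sigma(y)}.\]
Proposition~\ref{prop:lower} gives
\begin{equation}\label{eq:apriori}
\sigma(s)\gtrsim s^\nu,\qquad\Rc(s)\lesssim s^{1-\nu}.
\end{equation}
For $s_k\le s<s_{k+1}$, the intervals $[s_j,s_{j+1})$ with $j\in J$ cover $[\sqrt s,s]$ and have lengths $\gtrsim s^{b/2}$. Proposition~\ref{prop:step} thus implies, for $s$ large and $s\le s'\le\frac65s$,
\begin{equation}\label{eq:rec}
\sigma(s')\,\le\,\sigma(s)+(1+Cs^{-b/2})\frac{\gamma(s'-s)}{\Rc(s)-\Rc(\sqrt s)}+Cs^b.
\end{equation}
The rest of the argument only uses~\eqref{eq:apriori} and~\eqref{eq:rec}.

\step1 Proof that for every $\beta\in(\nu,1)$ there is $K\ge1$ such that $\sigma(s)\le Ks^\beta$ for all $s$.\\
As $\gamma(1-\beta)<\beta$, we can choose $\alpha\in(0,\frac15)$ with $1+\alpha\gamma(1-\beta)<(1+\alpha)^\beta$. If the claimed bound holds on $[1,s]$, then $\Rc(s)-\Rc(\sqrt s)\ge(1-o(1))\frac{s^{1-\beta}}{K(1-\beta)}$, and~\eqref{eq:rec} gives
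\[\sigma((1+\alpha)s)\,\le\,Ks^\beta\big(1+\alpha\gamma(1-\beta)+o(1)\big),\]
where $o(1)\to0$ as $s\uparrow\infty$, uniformly in $K\ge1$. For $s$ beyond some $s_*$ independent of $K$, this is at most $K((1+\alpha)s)^\beta$. We choose $K$ so that the bound holds on $[1,2s_*]$ and conclude by induction.

\step2 Proof that for some $\epsilon>0$,
\begin{equation}\label{eq:product}
\sigma(s)\Rc(s)\,\le\,(1+\gamma)s+Cs^{1-\epsilon}.
\end{equation}
Let $\epsilon:=\frac b2\wedge\frac{1-\nu}4$. Step~1 with $\beta=\nu+\epsilon$ gives $\Rc(s)\gtrsim s^{1-\nu-\epsilon}$, and then $\Rc(\sqrt s)\lesssim s^{-\epsilon}\Rc(s)$ by~\eqref{eq:apriori}. Let $h:=s^{1-b}$ and $s\le s'\le s+h$, with $s$ large. Since $\nu=4b$, we have $s^b\Rc(s)\lesssim hs^{-2b}$, and~\eqref{eq:rec} yields
\[(\sigma(s')-\sigma(s))\,\Rc(s)\,\le\,\gamma(s'-s)+Chs^{-\epsilon}.\]
For $s\le y\le s'$, applying~\eqref{eq:rec} between $y$ and $s'$, we also find
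\[\frac{\sigma(s')}{\sigma(y)}\,\le\,1+C\big(hs^{\nu+\epsilon-1}+s^b\big)s^{-\nu}\,\le\,1+Cs^{-\epsilon},\]
so that $\sigma(s')(\Rc(s')-\Rc(s))\le s'-s+Chs^{-\epsilon}$. Adding the two estimates, we get
\[\sigma(s')\Rc(s')-\sigma(s)\Rc(s)\,\le\,(1+\gamma)(s'-s)+Chs^{-\epsilon},\]
and~\eqref{eq:product} follows by summation over consecutive intervals.

\step3 Conclusion.\\
As $\frac1{1+\gamma}=1-\nu$, the bound~\eqref{eq:product} implies
\[(\log\Rc)'(s)\,=\,\frac1{\sigma(s)\Rc(s)}\,\ge\,\frac{1-\nu}s-Cs^{-1-\epsilon}.\]
Thus $\log(s^{\nu-1}\Rc(s))$ is nondecreasing up to an integrable error. It is bounded from above by~\eqref{eq:apriori}, so it converges. We may then define $\bar a\in(0,\infty)$ by
\begin{equation}\label{eq:Rlim}
\Rc(s)\,\sim\,\frac{s^{1-\nu}}{(1-\nu)\bar a}.
\end{equation}
Inserting this into~\eqref{eq:product}, we get $\limsup_ss^{-\nu}\sigma(s)\le\bar a$. Now let $a_*:=\liminf_ss^{-\nu}\sigma(s)$, and let $s\uparrow\infty$ along a sequence that realizes it. For fixed $\alpha\in(0,\frac15)$, \eqref{eq:rec} and~\eqref{eq:Rlim} give $\sigma\le(a_*+C\alpha+o(1))s^\nu$ on $[s,(1+\alpha)s]$. Hence,
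\[\frac{\alpha}{a_*+C\alpha}\,\le\,\lim\frac{\Rc((1+\alpha)s)-\Rc(s)}{s^{1-\nu}}\,=\,\frac{(1+\alpha)^{1-\nu}-1}{(1-\nu)\bar a}\,\le\,\frac\alpha{\bar a}.\]
Letting $\alpha\downarrow0$, we deduce $a_*\ge\bar a$, and therefore $\sigma_k\sim\bar as_k^\nu$. The bounds on $\bar a_r$ follow from Proposition~\ref{prop:lower}, from~\eqref{eq:Phi}, and from the monotonicity of $r\mapsto\bar a_r$.\qed

\section{Proof of homogenization}\label{sec:hom}
Given $\e>0$ small, set $L:=\e^{-1}$, define $k$ by $t_{k+5}\le L<t_{k+6}$, and let
\[n:=k+7,\qquad s:=s_k,\qquad t:=t_k,\qquad r:=t_{k+2},\qquad\rho:=t_{k+4},\qquad r':=t_{n+2}.\]
Each of the ratios $t/r$, $r/\rho$, $\rho/L$, and $L/t_n$ is $\negl$. By Theorem~\ref{th:cond},
\begin{equation}\label{eq:plateau}
\sigma_k/\mu_\e\to\bar a,\qquad\sigma_n/\mu_\e\to\bar a,\qquad s^b/\mu_\e\to0.
\end{equation}
Let $B$ be a ball of radius $\simeq L$ that contains the $L$-neighborhood of $LD$. Let $G$ be the event that $B$ lies in a single $n$-cube and meets no set $T_S$ with $\ell_S>r'$. Then $\Pm[G^c]\lesssim L/t_n+(L/r')^2\to0$.

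\subsection{Approximate correctors}
We first construct coordinates that stay very close to $x$ at scale $L$, and that are nevertheless nearly harmonic at that scale.

\begin{lem}\label{lem:Psi}
There is $\Psi\in H^1_\loc(M)^3$ such that $\Psi-x$ is stationary, $|\Psi_i-x_i|\le t$, and, with the notation $\en^\Psi_{ij}:=a_{r'}\nabla\Psi_i\cdot\nabla\Psi_j$,
\begin{equation}\label{eq:Psi}
\E\big[|\en^\Psi-\en^k|\big]=o(\mu_\e),\qquad\|\nabla\Psi-\nabla\Phi^n\|_{r'}^2=o(\mu_\e).
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta$ be the maximum of $\zeta_S$ over the channels with $r<\ell\le r'$, and set $\Psi:=(1-\zeta)\Phi^k+\zeta x$. As $\zeta$ is independent of $\Fc_r$, we find from~\eqref{eq:means} and~\eqref{eq:Phi} that
\[\|\nabla\Psi-\nabla\Phi^k\|_r^2\,\lesssim\,s\,t^2r^{-2}\,=\,\negl.\]
Moreover, $\nabla\Psi=\Id$ where $a_{r'}\ne a_r$, and $\E[a_{r'}-a_r]\lesssim s^b$. This proves the first estimate.

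Next, let $d_n$ be the distance to the boundaries of the $n$-cubes, and let $\tilde\Psi_i-x_i$ be the truncation of $\Psi_i-x_i$ at the levels $\pm d_n$. Then $\tilde\Psi=\Psi$ where $d_n>t$. As $d_n$ is independent of $(a_{r'},\Psi)$, we get $\|\nabla\tilde\Psi-\nabla\Psi\|_{r'}^2\lesssim s\,t/t_n=\negl$. In each $n$-cube, $\tilde\Psi_i$ is a competitor for the problem that defines $\Phi_i^n$. By orthogonality and stationarity,
\[\|\nabla\tilde\Psi_i-\nabla\Phi_i^n\|_{r'}^2\,=\,\|\nabla\tilde\Psi_i\|_{r'}^2-\sigma_n\,=\,\sigma_k-\sigma_n+o(\mu_\e),\]
which is $o(\mu_\e)$ by~\eqref{eq:plateau}.
\end{proof}

\subsection{Equidistribution of the energy}
We have no uniform integrability for $\en^k/\sigma_k$, so the ergodic theorem does not allow us to test it against random functions. The following lemma takes its place.

\begin{lem}\label{lem:equi}
Let $\chi\in H^1(\R^3)$ be a random function, supported within distance $1$ of $LD$, such that $|\chi|\lesssim1$ and $\E\fint_B(1+a_r)|\nabla\chi|^2\lesssim sL^{-2}$. Then
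\[\E\fint_B(\en^k-\sigma_k\Id)\,\chi\,=\,\negl.\]
\end{lem}

\begin{proof}
Let $K_\rho$ be an even mollifier supported in the ball of radius $\rho$, and decompose $\chi=\bar\chi+g$ with $\bar\chi:=K_\rho\ast\chi$. Then $|g|\lesssim1$, $|\nabla\bar\chi|\lesssim\rho^{-1}$, and
\begin{equation}\label{eq:g}
\E\fint_Bg^2\lesssim\frac{s\rho^2}{L^2}=\negl,\qquad t^2\,\E\fint_Ba_r|\nabla g|^2\lesssim\frac{st^2}{\rho^2}=\negl.
\end{equation}
We treat the two parts separately.

\step1 Contribution of $g$.\\
Let $Z$ be the sum of $\ell^2\one_{T_S}$ over the channels with $\ell\le r$ and $T_S\cap B\ne\varnothing$, minus its expectation. On $B$, we have $a_r\le Cs+Z$. Since $\|\one_{T_S}\|_{\dot H^{-1}}^2\lesssim\iint_{T_S\times T_S}|x-y|^{-1}\lesssim\ell\log(2\ell)$, the isometry~\eqref{eq:iso} gives $\E\|Z\|_{\dot H^{-1}}^2\lesssim L^3r^2s$. As $\|\nabla(g^2)\|_{L^2}\lesssim\|\nabla\chi\|_{L^2}$, we deduce
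\begin{equation}\label{eq:ag}
\E\fint_Ba_rg^2\,\lesssim\,s\,\E\fint_Bg^2+\frac{sr}L\,=\,\negl.
\end{equation}
In each $k$-cube $Q$, we test the equation for $\Phi_i^k$ with $(\Phi_i^k-x_i)g^2\one_Q\in\Hc(Q)$. Using $|\Phi^k_i-x_i|\le t$, this gives the Caccioppoli inequality
\[\int_Q\en^k_{ii}\,g^2\,\le\,2\int_Qa_rg^2+8t^2\int_Qa_r|\nabla g|^2,\qquad1\le i\le3.\]
By~\eqref{eq:g} and~\eqref{eq:ag}, we infer $\E\fint_B|\en^k|g^2=\negl$. As $\E|\en^k|\lesssim s$, the Cauchy--Schwarz inequality yields $\E\fint_B|\en^k-\sigma_k\Id||g|=\negl$.

\step2 Contribution of $\bar\chi$.\\
Let $\bar\en$ be equal on each $k$-cube to the average of $\en^k$ over that cube. Replacing $\en^k$ by $\bar\en$ costs $O(st/\rho)$. Moving the convolution onto $\bar\en$, it then suffices to estimate $K_\rho\ast(\bar\en-\sigma_k\Id)$. Conditionally on the grid, the cube averages have mean $\sigma_k\Id$ and are independent at distances larger than $Cr$. By minimality, $|\bar\en|\lesssim\fint_Qa_r$ on $Q$. As $|T_S\cap Q|\lesssim t$ and $\int|T_S\cap Q|\,dx_S\lesssim\ell t^3$, \eqref{eq:iso} gives $\E[(\fint_Qa_r)^2]\lesssim s^2+(r/t)^2$. Therefore,
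\[\E\big[|K_\rho\ast(\bar\en-\sigma_k\Id)|^2\big]\,\lesssim\,\Big(s^2+\frac{r^2}{t^2}\Big)\frac{r^3}{\rho^3}\,=\,\negl,\]
where we used that $\rho/r\ge r/t$, since $\delta_j$ is increasing.
\end{proof}

\subsection{Proof of Theorem~\ref{th:hom}}
The maps $f\mapsto u_\e$ and $f\mapsto\bar u$ are contractions in $L^2(D)$, and $0\le v<1$. We may thus assume $f\in C_c^\infty(D)$. We may also replace $a$ by $a_{r'}$ in~\eqref{eq:main}, as this does not change $u_\e$ on $G$. Functions on $D$ are extended by zero, and $P$ now denotes the harmonic extension to $\e F$. We write $Y^\e:=Y(\frac\cdot\e)$ and $\Psi_\e:=\e\Psi(\frac\cdot\e)$, and we note that $\Psi_\e\to x$ uniformly. The solution $u_\e$ minimizes
\[\Jc_\e(u):=\E\int|u-f|^2+\e^2\,\E\int_{\e F}|\nabla u|^2+\Ec_\e(u),\qquad\Ec_\e(u):=\mu_\e^{-1}\,\E\int a_{r'}^\e|\nabla u|^2,\]
among random elements of $H^1_0(D)$, while $\bar u$ minimizes
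\[\bar\Jc(w):=(1-\E[v])\int|w-f|^2+\bar a\int|\nabla w|^2\]
in $H^1_0(D)$. Set $\tilde u_\e:=Pu_\e$. The maximum principle, the bound $\Jc_\e(u_\e)\le\Jc_\e(0)$, and H$_1$ give
\begin{equation}\label{eq:bounds}
|u_\e|+|\tilde u_\e|\lesssim1,\qquad\Jc_\e(u_\e)\lesssim1,\qquad\E\int|\nabla\tilde u_\e|^2\lesssim\mu_\e.
\end{equation}
It suffices to argue along a subsequence for which $\E[\tilde u_\e]$ converges weakly in $L^2(\R^3)$ to some $w$. This limit vanishes outside $D$. The proof has three steps.

\step1 Conducting phase: proof that $w\in H^1_0(D)$ and
\begin{equation}\label{eq:liminf1}
\liminf_{\e\downarrow0}\Ec_\e(u_\e)\,\ge\,\bar a\int|\nabla w|^2.
\end{equation}
Let $V\in C_c^\infty(\R^3)^3$ and $\chi_i:=\one_Gu_\e V_i(\Psi_\e)$. By~\eqref{eq:Psi} and~\eqref{eq:bounds}, we have $\Ec_\e(\chi_i)\lesssim1$. On $G$, the support of $\chi_i$ lies in a single rescaled $n$-cube, so that $\int(a_{r'}\nabla\Phi_i^n)^\e\cdot\nabla\chi_i=0$. By the second estimate in~\eqref{eq:Psi}, we may replace $\Phi^n$ by $\Psi$ in this identity, up to an error with expectation $o(\mu_\e)$. Expanding $\nabla\chi_i$ and summing over repeated indices, we get
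\begin{equation}\label{eq:tartar}
\mu_\e^{-1}\E\Big[\one_G\int V_i(\Psi_\e)\,(a_{r'}\nabla\Psi_i)^\e\cdot\nabla u_\e\Big]+\mu_\e^{-1}\E\Big[\one_G\int u_\e\,(\partial_jV_i)(\Psi_\e)\,(\en^\Psi_{ij})^\e\Big]\,\to\,0.
\end{equation}
By the Cauchy--Schwarz inequality, and since $\mu_\e^{-1}\E[\en^\Psi]\to\bar a\Id$, the first term is bounded in absolute value by $\Ec_\e(u_\e)^{1/2}(\bar a\int|V|^2)^{1/2}+o(1)$. In the second term, we may replace $\Psi_\e$ by $x$ and $\en^\Psi$ by $\en^k$, up to $o(1)$. We may also replace $u_\e$ by $\tilde u_\e$, as $\en^k$ vanishes on $F$. By~\eqref{eq:means} and~\eqref{eq:bounds}, Lemma~\ref{lem:equi} applies to $\chi=\one_G(\tilde u_\e\partial_jV_i)(\e\,\cdot)$, and it shows that the second term converges to $\bar a\int w\,\nabla\cdot V$. Hence,
\[\bar a\Big(\int w\,\nabla\cdot V\Big)^2\,\le\,\Big(\liminf_{\e\downarrow0}\Ec_\e(u_\e)\Big)\int|V|^2.\]
As $V$ is arbitrary, we obtain $w\in H^1(\R^3)$ and~\eqref{eq:liminf1}. Since $D$ is Lipschitz, $w\in H^1_0(D)$.

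\step2 Soft phase: proof that
\begin{equation}\label{eq:liminf2}
\liminf_{\e\downarrow0}\big(\Jc_\e(u_\e)-\Ec_\e(u_\e)\big)\,\ge\,(1-\E[v])\int|w-f|^2.
\end{equation}
As in~\cite{BDG}, we separate $u_\e$ from its extension. Let $z:=u_\e-\tilde u_\e\in H^1_0(\e F)$ and $h:=f-\tilde u_\e$, so that $u_\e-f=z-h$. Both functions are bounded and supported in a fixed ball, and $\e^2\E\int|\nabla h|^2\to0$ by~\eqref{eq:bounds}. Set $Y:=v^2+|\nabla v|^2$. Testing the equation for $v$ with $v$ gives $\E[Y]=\E[v]$. Testing its rescaled version with $zh$ and using Young's inequality, we find
\[2\int zh\,\le\,\int(z^2+\e^2|\nabla z|^2)+\int Y^\e h^2+2\e\int z\,(\nabla v)^\e\cdot\nabla h.\]
The expectation of the last term tends to $0$, so that
\[\Jc_\e(u_\e)-\Ec_\e(u_\e)\,=\,\E\int\big(|z-h|^2+\e^2|\nabla z|^2\big)+o(1)\,\ge\,\E\int(1-Y^\e)h^2+o(1).\]
We claim that $Y^\e$ can be replaced by $\E[v]$ in the limit. As $h$ is bounded, it suffices to treat a bounded truncation of $Y$. For fixed $N$, replacing $h^2$ by its averages over balls of radius $N\e$ then costs $o(1)$. We move these averages onto $Y^\e$, and we let $N\uparrow\infty$ using the ergodic theorem. This proves the claim. Finally, $\E\int h^2\ge\int|f-\E[\tilde u_\e]|^2$, and~\eqref{eq:liminf2} follows by weak lower semicontinuity.

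\step3 Conclusion.\\
Steps~1 and~2 give $\liminf_\e\Jc_\e(u_\e)\ge\bar\Jc(w)\ge\bar\Jc(\bar u)$. For $g\in C_c^\infty(D)$, consider
\[g_\e\,:=\,P(g\circ\Psi_\e)+v^\e(f-g),\]
which belongs to $H^1_0(D)$ for $\e$ small. By Lemmas~\ref{lem:comp} and~\ref{lem:Psi}, we have $\Ec_\e(g_\e)\to\bar a\int|\nabla g|^2$. Moreover, $P(g\circ\Psi_\e)\to g$ uniformly, and $\e^2\E\int|\nabla P(g\circ\Psi_\e)|^2\lesssim\e^2\mu_\e\to0$. As $\E[(1-v)^2+|\nabla v|^2]=1-\E[v]$, we deduce $\Jc_\e(g_\e)\to\bar\Jc(g)$. Since $u_\e$ minimizes the quadratic functional $\Jc_\e$, we have $\E\int|u_\e-g_\e|^2\le\Jc_\e(g_\e)-\Jc_\e(u_\e)$, and thus
\[\limsup_{\e\downarrow0}\E\int_D\big|u_\e-g-v^\e(f-g)\big|^2\,\le\,\bar\Jc(g)-\bar\Jc(\bar u).\]
Letting $g\to\bar u$ in $H^1_0(D)$ proves~\eqref{eq:conv}.\qed

\subsection{Proof of Corollary~\ref{cor:clt}}
Let $A_\e:=-\mu_\e^{-1}\nabla\cdot a(\frac\cdot\e)\nabla$ and $\bar A:=-\bar a\triangle$, with Dirichlet conditions on a ball $D$. The resolvents are contractions, so Theorem~\ref{th:hom} gives by induction $(1+A_\e)^{-j}f\to(1+\bar A)^{-j}f$ in mean square for all $j$. By the Weierstrass theorem, $e^{-A_\e}f\to e^{-\bar A}f$ in the same sense. Given a large time $T$, define $\e$ by $\e^2\mu_\e T=1$. For nonnegative $f,g\in C_c(D)$, stationarity and comparison with the killed process give
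\[\int g(x)\,\E\big[f(x+\e X_T)\big]\,dx\,\ge\,\E\int g\,e^{-A_\e}f\,\longrightarrow\,\int g\,e^{-\bar A}f.\]
Letting $D\uparrow\R^3$, we deduce that every vague limit of the law of $\e X_T$ dominates the centered Gaussian law with covariance $2\bar a\Id$. Having mass at most one, it coincides with that law. It remains to note that $\e^{-2}\sim2^{-\nu}T(\log T)^\nu$.\qed

\end{document}
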